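\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ik}{\int_{\bf k}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Growing Modes of the Fermi Superfluid near an Orbital Feshbach Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Near an orbital Feshbach resonance, the BCS-BEC crossover of ${}^{173}$Yb is described by two pairing order parameters of opposite sign. This state is a saddle point, and its only reported dynamical instability lies at nanometer wavelengths. In this letter we count its growing modes in time-dependent mean-field theory. At nonzero temperature, their number at each momentum equals the number of negative directions of the static fluctuation energy, for arbitrary scattering lengths, detuning and density. The instability therefore extends to arbitrarily long wavelengths. At zero temperature the count has one possible exception, which we identify. When the second dimer state is deep, with binding energy $\varepsilon_b$, we prove that the largest zero-temperature growth rate is asymptotically $\Delta^2/\varepsilon_b$. In the same limit the Leggett mode is a sharp line at $\varepsilon_b$, and it is amplified at the rate $4\Delta^4/\varepsilon_b^3$.
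\end{abstract}

\maketitle

Alkali-earth atoms lack the electronic spin on which magnetic control of interactions usually relies. Zhang, Cheng, Zhai and Zhang showed that a mixture of the clock states ${}^1S_0$ ($|g\rangle$) and ${}^3P_0$ ($|e\rangle$) nevertheless has a magnetically tuned resonance, the orbital Feshbach resonance (OFR) \cite{OFR}. It was soon observed in ${}^{173}$Yb \cite{LENS,Munich}, where the two relevant scattering lengths are $a_+\approx1900a_0$ and $a_-\approx200a_0$. Since the open and closed channels are close in energy, Ref.~\cite{OFR} described the BCS-BEC crossover by two order parameters and found that they have opposite signs. It left their fluctuations, including the Leggett mode \cite{Leggett}, as an open problem.

These fluctuations decide whether the superfluid can last. A positive $a_-$ supports a second, deeper dimer, and the opposite-sign solution is a saddle point \cite{Iskin,He,ZDZ}. He \textit{et al.} computed its zero-temperature spectrum numerically \cite{He}. They found a mode that softens at $q\approx16.4k_\text{F}$ and recognized it as a dynamical instability. They argued that it is harmless because it requires a perturbation on a nanometer scale, and they reported that the Leggett mode is severely damped. Ref.~\cite{ZDZ} found well-defined phonons on the saddle and noted a negative contribution to the relative-density sum rule. Later studies treated the same-sign solution \cite{Klimin} or removed the deep dimer by hand \cite{Ohashi}. To our knowledge, neither the number of unstable modes nor any growth rate has been obtained.

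In this letter we obtain both, within the linearized Bogoliubov-de Gennes (BdG) equations. This is the Gaussian fluctuation theory used in those works. We prove an exact count of the growing modes for all parameters. It shows that the known soft mode marks the upper edge of a much larger unstable region. We then derive the largest growth rate and the complex Leggett frequency in the limit of small $a_-$, which is the regime of ${}^{173}$Yb. Counting instabilities by negative energy directions is a classical idea, found in the Kelvin-Tait-Chetaev theorem \cite{KTC}, in Krein-Langer theory \cite{KL} and in the theory of nonlinear waves \cite{index}. Finite-momentum instabilities of $\pi$-phase states are also known in coupled Bose condensates \cite{Bose}. Our proof is self-contained, and its main task is to control the quasiparticle continuum.

\textit{Two Order Parameters and Their Fluctuations.} We set $\hbar=m=k_\text{B}=1$ and write $\ik$ for $\int d^3k/(2\pi)^3$. The open channel $j=\text{o}$ contains $|g\downarrow\rangle$ and $|e\uparrow\rangle$, and the closed channel $j=\text{c}$ contains $|g\uparrow\rangle$ and $|e\downarrow\rangle$. Their dispersions are $\xi_j=k^2/2-\mu_j$, with $\mu_\text{c}=\mu_\text{o}-\delta/2$ and $\delta$ the Zeeman detuning. The interaction is $\sum_{jl}U_{jl}\int d^3r\,\hat\Pi^\dag_j\hat\Pi_l$, where $\hat\Pi_j({\bf r})$ annihilates a pair in channel $j$. Here $U^{-1}=\lambda-\ik k^{-2}$, and $\lambda$ is symmetric with
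\begin{equation}
\lambda_\text{oo}=\lambda_\text{cc}=\frac{a_-^{-1}+a_+^{-1}}{8\pi},\quad
\lambda_\text{oc}=\frac{a_-^{-1}-a_+^{-1}}{8\pi}\neq0 .
\end{equation}
Keeping only pairs of zero total momentum gives the Hamiltonian of Ref.~\cite{OFR}.

Let $E_j=\sqrt{\xi_j^2+|\Delta_j|^2}$ and $t_j=\tanh(E_j/2T)$. The gap equations are $\sum_lL_{jl}\Delta_l=0$, where
\begin{equation}
L_{jl}=F_j\delta_{jl}-\lambda_{jl},\quad F_j=\ik\Big(\frac1{k^2}-\frac{t_j}{2E_j}\Big).
\end{equation}
Take any nonzero solution. Because $L$ is real and $L_\text{oc}\ne0$, both gaps are nonzero and can be chosen real, and $L$ has rank one:
\begin{equation}
L=-Jww^T,\quad J=-\lambda_\text{oc}\frac{\Delta_\text{o}^2+\Delta_\text{c}^2}{\Delta_\text{o}\Delta_\text{c}} .\label{L}
\end{equation}
Here $w$ is the unit vector along $(\Delta_\text{c},-\Delta_\text{o})$. The crossover solution of ${}^{173}$Yb has $J>0$.

Now perturb the pair fields by $(\delta\Delta_j,\delta\Delta_j^*)=\Phi_je^{i{\bf q}\cdot{\bf r}-izt}$. In each channel, let $\eta=\pm E$ and $\eta'=\pm E'$ be the eigenvalues of $\xi\sigma_3+\Delta\sigma_1$ at ${\bf k}+{\bf q}/2$ and ${\bf k}-{\bf q}/2$. We drop the channel index where no confusion arises. The BdG equation changes the Nambu density matrix by
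\begin{equation}
\delta\varrho_{\eta\eta'}=\frac{f(\eta)-f(\eta')}{\eta-\eta'-z}\,x\cdot\Phi ,
\end{equation}
where $f$ is the Fermi function and $x=(\langle\eta|\sigma_+|\eta'\rangle,\langle\eta|\sigma_-|\eta'\rangle)$. With the usual coherence factors, $x=(uu',-vv')$ for $(\eta,\eta')=(E,-E')$, $x=(-vv',uu')$ for $(-E,E')$, and $x=(uv',vu')$ for $(E,E')$. Self-consistency gives the standard equations \cite{He,Klimin}
\begin{gather}
M_j(z)\Phi_j+\sum_lL_{jl}\Phi_l=0,\label{mode}\\
M_j=\ik\Big[\frac{t}{4E}+\frac{t'}{4E'}-\sum_{\eta\eta'}\frac{f(\eta')-f(\eta)}{\eta-\eta'-z}\,xx^T\Big].\nonumber
\end{gather}
A \textit{growing mode} is a solution with $\im z>0$. We denote their number at momentum ${\bf q}$ by $N(q)$, counted with multiplicity as zeros of the $4\times4$ determinant.

Separating the $z\to0$ limit $S_j$ of $M_j$, we have
\begin{gather}
M_j(z)=S_j-z\int\frac{d\nu_j(\omega)}{\omega-z},\label{spec}\\
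\frac{d\nu_j}{d\omega}=\ik\sum_{\eta\eta'}\frac{f(\eta')-f(\eta)}{\eta-\eta'}\,xx^T\,\delta(\omega-\eta+\eta').\nonumber
\end{gather}
At $q=0$ the terms with $\eta=\eta'$ are absent. The matrix measure $\nu_j$ is positive and has no atoms. Let $\Lambda(R)$ be the smallest eigenvalue of $\nu_j([-R,R])$ in either channel. At large $k$ one has $u\to1$, $v\to0$ and $E+E'\simeq k^2$. Hence, for $R\geq R_0(1+q^2)$ with $R_0$ a large constant,
\begin{equation}
\Lambda(R)\asymp\|\nu_j([-R,R])\|\asymp\sqrt R,\quad
\int_{|\omega|>R}\!\!\frac{\|d\nu_j\|}{|\omega|}\lesssim\frac1{\sqrt R}.\label{power}
\end{equation}
The symbols $\lesssim$ and $\asymp$ mean one-sided and two-sided bounds up to constants. Exchanging $\eta$ with $\eta'$ and ${\bf k}$ with $-{\bf k}$ gives the symmetry $M_j(-z^*)=\sigma_1M_j(z)^*\sigma_1$.

\textit{Static Problem.} For $q>0$, $S_j$ is diagonal in the amplitude and phase directions $(1,\pm1)/\sqrt2$, with eigenvalues $A_j$ and $C_j$. Writing the Fermi factors as sums over the Matsubara frequencies $\omega_n$ gives
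\begin{equation}
C_j=T\sum_n\ik\frac{(\xi-\xi')^2}{2Z_nZ_n'},\quad A_j-C_j=T\sum_n\ik\frac{2\Delta_j^2}{Z_nZ_n'},\label{AC}
\end{equation}
where $Z_n=\omega_n^2+E^2$. At $T=0$, $T\sum_n$ becomes $\int d\omega/2\pi$. Thus $A_j>C_j>0$.

The integrand of $C_j$ is $|G-G'|^2/2$, with $G=(\xi+i\Omega_n)^{-1}$ and $\Omega_n=\sqrt{\omega_n^2+\Delta_j^2}$. The Fourier transform of $G$ has modulus $e^{-b_nr}/(2\pi r)$, where $b_n=\re\sqrt{2(i\Omega_n-\mu_j)}$. Parseval's formula then yields
\begin{equation}
C_j(q)=\frac T\pi\sum_n\Big[\frac1{2b_n}-\frac1q\arctan\frac{q}{2b_n}\Big].\label{C}
\end{equation}
This increases strictly from $0$ to $\infty$ with $q$.

Define $\chi(z)=\sum_jw_j^2M_j(z)^{-1}$, and let $n(q)$ be the number of negative eigenvalues of the static $4\times4$ kernel in Eq.~\ref{mode}. For $J>0$ it equals the number of negative eigenvalues of $1-J\chi(0)$, whose two eigenvalues are
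\begin{equation}
1-J\sum_j\frac{w_j^2}{C_j(q)}\ <\ 1-J\sum_j\frac{w_j^2}{A_j(q)} .\label{eig}
\end{equation}
The first vanishes at a unique momentum $q_1$. Therefore $n=0$ for $q>q_1$, $n\geq1$ for $0<q<q_1$, and $n=1$ just below $q_1$. Since $A_j$ is analytic in $q$, the second eigenvalue vanishes only at isolated momenta. We exclude these and $q_1$ from the count below.

\textit{Counting the Growing Modes.} For a two-component vector $\phi$, define
\begin{equation}
\cE_j(z,\phi)=\phi^\dag S_j\phi+|z|^2\int\frac{\phi^\dag d\nu_j\phi}{|\omega-z|^2}.
\end{equation}
For every $R$, and every interval $I$, this form obeys
\begin{gather}
\cE_j\geq\frac{|z|^2\Lambda(R)}{(R+|z|)^2}|\phi|^2,\label{low}\\
\Big|z\int_I\frac{d\nu_j\,\phi}{\omega-z}\Big|\leq\|\nu_j(I)\|^{1/2}\cE_j^{1/2},\label{CS}
\end{gather}
the second by the Cauchy-Schwarz inequality. Eq.~\ref{spec} gives $\im(z\phi^\dag M_j^\dag\phi)=\cE_j\im z$. Hence $M_j$ is invertible for $\im z>0$, and by Eq.~\ref{L} the growing modes are the zeros of $\det(1-J\chi)$.

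To count them, consider
\begin{equation}
D(z)=\det[z-i\epsilon-\tau Jz\chi(z)],
\end{equation}
with $\epsilon\geq0$ and $0\leq\tau\leq1$. At a zero with $\im z>0$, let $e$ be a unit null vector and put $\phi_j=M_j^{-1}e$. Then
\begin{align}
\tau J\sum_jw_j^2\phi_j&=(1-i\epsilon/z)\,e,\label{e1}\\
\tau J\sum_jw_j^2\cE_j(z,\phi_j)&=1-\epsilon/\im z .\label{e2}
\end{align}
For $J<0$, $\tau=1$ and $\epsilon=0$, Eq.~\ref{e2} is impossible. Solutions with $J<0$ thus have no growing modes, as expected from Thouless' theorem \cite{Thouless}. From now on $J>0$.

Eq.~\ref{e2} gives $\im z\geq\epsilon$. Combining Eqs.~\ref{e1} and \ref{e2} with Eq.~\ref{low} at $R=|z|$ gives
\begin{equation}
|1-i\epsilon/z|^2\,\Lambda(|z|)\leq4J,\label{bounded}
\end{equation}
so the zeros are uniformly bounded for small $\epsilon$. For fixed $\epsilon>0$ they stay in a compact part of the upper half plane as $\tau$ varies. At $\tau=0$ there is one double zero, at $i\epsilon$. By the argument principle there are exactly two zeros at $\tau=1$. Their set is symmetric under $z\to-z^*$.

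Now set $\tau=1$ and let $\epsilon\to0$ along a sequence on which both zeros converge. By Hurwitz's theorem, the limits with $\im z>0$ are precisely the growing modes. It remains to examine a real limit $\omega$. The vectors $\phi_j$ are bounded, by Eq.~\ref{low} if $\omega\ne0$ and by $S_j>0$ if $\omega=0$ and $q>0$. We may therefore assume that $e$ and $\phi_j$ converge. Fatou's lemma gives
\begin{equation}
J\sum_jw_j^2\cE_j(\omega,\phi_j)\leq1.\label{Fatou}
\end{equation}
By Eq.~\ref{CS}, a short interval around $\omega$ contributes uniformly little to $M_j\phi_j$. The relation $e=M_j(\omega)\phi_j$ thus survives the limit, and in particular $\phi_j\neq0$. For $q>0$ there are three cases.

First, suppose $\omega=0$. Then $\phi_j=S_j^{-1}e$, and Eq.~\ref{e1} shows that $i\epsilon/z$ tends to an eigenvalue of $1-J\chi(0)$. This eigenvalue is positive because $\im z>0$. Conversely, put $z=\epsilon\zeta$. By dominated convergence, $D/\epsilon^2\to\det[\zeta(1-J\chi(0))-i]$ locally uniformly in $\im\zeta>0$. Hence exactly $2-n(q)$ zeros tend to the origin.

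Second, suppose $\omega\neq0$ lies inside a quasiparticle continuum. This means $|\omega|>\omega_j(q)=\min_{\bf k}(E_j+E_j')$ for some $j$ if $T=0$. For $T>0$ it covers every $\omega\neq0$, because $E-E'$ takes all real values. We show that $\cE_j(\omega,\phi)=\infty$ for every $\phi\ne0$, which contradicts Eq.~\ref{Fatou}.

By symmetry take $\omega>0$. Use $(\xi,\xi')$ as coordinates, so that $\ik=\int d\xi d\xi'/(4\pi^2q)$ over a region with connected interior. Put $\xi=|\Delta|\sinh\theta$, so that $E=|\Delta|\cosh\theta$ and $|v/u|=e^{-\theta}$. The resonance condition is $E+E'=\omega$ for $T=0$, and we use $E-E'=\omega$ for $T>0$. It holds on a regular arc inside the region. There $|x_2/x_1|=e^{-(\theta\pm\theta')}$, and
\begin{align*}
E+E'&=2|\Delta|\cosh\tfrac{\theta+\theta'}2\cosh\tfrac{\theta-\theta'}2,\\
E-E'&=2|\Delta|\sinh\tfrac{\theta+\theta'}2\sinh\tfrac{\theta-\theta'}2 .
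\end{align*}
If $\theta\pm\theta'$ were constant on the arc, the arc would be a point. So $x\cdot\phi\neq0$ somewhere on it. The density of $\phi^\dag d\nu_j\phi$ is then bounded below near $\omega$, and $\cE_j$ diverges.

Third, at $T=0$ the limit may satisfy $0<|\omega|\leq\min_j\omega_j(q)$. Such limits come in pairs $\pm\omega$ and solve Eq.~\ref{mode} at real frequency. We call them a \textit{neutral pair}.

We have thus proved the following for every solution with $J>0$ and every $q>0$ at which the static kernel is nonsingular.

(i) At any $T>0$,
\begin{equation}
N(q)=n(q).\label{count}
\end{equation}
Hence all such momenta below $q_1$ are unstable, however small.

(ii) At $T=0$, Eq.~\ref{count} also holds, unless $n(q)=2$ and the two zeros form a neutral pair. In that case $N(q)=0$.

(iii) Where $n(q)=1$, the symmetry $z\to-z^*$ makes the growing mode purely imaginary. This occurs just below $q_1$ at every temperature.

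Consequently, a uniform paired state is free of growing modes if and only if $J<0$.

\textit{Uniform Perturbations and the Leggett Mode.} The case $q=0$ is of separate interest, because the Hamiltonian of Ref.~\cite{OFR} has no other pair fluctuations. In the amplitude-phase basis,
\begin{gather}
M_j=\begin{pmatrix}(4\Delta_j^2-z^2)I_j&-zB_j\\-zB_j&-z^2I_j\end{pmatrix},\label{M0}\\
I_j=\ik\frac{t}{2E(4E^2-z^2)},\quad B_j=\ik\frac{t\,\xi}{E(4E^2-z^2)}.\nonumber
\end{gather}
Since $S_j\geq0$, the function $D$ again has two zeros, and Eq.~\ref{Fatou} holds at nonzero real limits. Only the case analysis changes.

Put $d_j=(4\Delta_j^2-z^2)I_j^2+B_j^2$ and
\begin{equation}
(\chi_0,\chi_1,\chi_2)=\sum_j\frac{w_j^2}{d_j}\big(I_j,\ B_j,\ (4\Delta_j^2-z^2)I_j\big).
\end{equation}
These functions are even and analytic near $z=0$. Inverting Eq.~\ref{M0} gives
\begin{equation}
zD=[z(1-J\chi_0)-i\epsilon](z^2-i\epsilon z+J\chi_2)-J^2\chi_1^2z .
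\end{equation}
For $J\neq J_c$ it has a single zero near the origin,
\begin{equation}
z\simeq\frac{i\epsilon}{1-J/J_c},\qquad\frac1{J_c}=\Big(\chi_0+\frac{\chi_1^2}{\chi_2}\Big)_{z=0}.
\end{equation}
This zero lies in the upper half plane only if $J<J_c$.

Next suppose that a real limit has $\omega>\omega_j(0)$ in both channels. Let $y_j=\sqrt{\omega^2/4-\Delta_j^2}$. Finiteness of $\cE_j$ requires $x\cdot\phi_j=0$ on the shell $\xi=y_j$, where $x\propto(2y_j,\omega)$ in this basis. Thus $\phi_j\propto(\omega,-2y_j)$, and Eq.~\ref{M0} gives $e\propto(2y_j,-\omega)$. This holds for both $j$, so $y_\text{o}=y_\text{c}=y$. Eq.~\ref{e1} then makes $(\omega,-2y)$ parallel to $(2y,-\omega)$. That requires $\Delta_j=0$, a contradiction.

Therefore, at any temperature, there is exactly one uniform growing mode if $0<J<J_c$. If $J>J_c$ there are exactly two, unless they form a neutral pair with $|\omega|\leq\max_j\omega_j(0)$. Above both pair-breaking edges this pair is always amplified.

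\textit{Growth Rates for ${}^{173}$Yb.} In ${}^{173}$Yb, $k_\text{F}a_-$ is small. We therefore take $T=0$ and $a_-\to0^+$, with $1/a_+$ and $\mu_j$ bounded and $(\Delta_\text{o}^2+\Delta_\text{c}^2)/2\to\Delta^2>0$. Let $\varepsilon_b=1/a_-^2$ be the binding energy of the deep dimer. The Supplemental Material proves three results for the opposite-sign solution.

(a) For any fixed $c<\sqrt2$ and sufficiently small $a_-$, there are exactly two growing modes at every $0\leq q\leq c/a_-$. The instability thus reaches $q=0$ at zero temperature as well.

(b) The largest growth rate, over all momenta and all complex frequencies, is
\begin{equation}
\gamma_\text{max}=\frac{\Delta^2}{\varepsilon_b}\,[1+o(1)].\label{gmax}
\end{equation}
Rates of this order occur only for $qa_-\to2$.

(c) The two uniform modes have
\begin{equation}
\re z=\pm\varepsilon_b[1+o(1)],\quad\im z=\frac{4\Delta^4}{\varepsilon_b^3}[1+o(1)].\label{gL}
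\end{equation}
In channel space they point along $w$, orthogonal to $(\Delta_\text{o},\Delta_\text{c})$. They are oscillations of the relative phase and amplitude, that is, the Leggett mode.

These results have a simple interpretation. In (b), two condensed pairs turn into two deep dimers with momenta $\pm{\bf q}$, which conserves energy at $q^2/4=\varepsilon_b$. In (a) and (c), they turn into one deep dimer and two free atoms, which is allowed for $q^2/2<\varepsilon_b$. Creating the dimer lowers the energy, so emission into the continuum feeds the mode.

For $a_-=200a_0$ and density $5\times10^{13}\,\text{cm}^{-3}$, one has $\varepsilon_b\approx137E_\text{F}$ and $2/a_-\approx16.6k_\text{F}$. The latter agrees with the soft mode of Ref.~\cite{He}. The leading terms of Eqs.~\ref{gmax} and \ref{gL} are about $170(\Delta/E_\text{F})^2\,\text{s}^{-1}$ and $0.04(\Delta/E_\text{F})^4\,\text{s}^{-1}$. These numbers are estimates, since $k_\text{F}a_-\approx0.12$ and the interaction range is neglected. The Leggett line lies far above the in-gap region examined in Ref.~\cite{He}, and it belongs to the dimer branch removed in Ref.~\cite{Ohashi}. Eq.~\ref{gmax} is also an upper bound. It shows that no mode grows on the Fermi time scale, which gives the metastability of the crossover a quantitative meaning in this theory.

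\textit{Outlook.} Our results concern collisionless linear dynamics in the two-channel model. Collisions of the emitted dimers may suppress their coherent growth, and three-body recombination and the interactions omitted from the model will affect the measured lifetime. Eq.~\ref{gmax} is therefore not a prediction of that lifetime. We have also not decided whether a neutral pair becomes unstable through higher harmonics, as negative-energy modes do in other systems \cite{KPS}. Finally, the detuning couples to the relative density. Modulating the magnetic field near $\varepsilon_b$, roughly $500$~kHz in the zero-range model, may offer a way to detect the Leggett line.

\onecolumngrid
\section*{Supplemental Material: Proof of (a), (b) and (c)}

\textit{Preliminary Bounds.} Put $\kappa=4\pi J$. The $F_j$ are bounded, so the trace of Eq.~\ref{L} gives $\kappa=1/a_-+O(1)$. The difference of its diagonal entries gives $w_j^2\to1/2$, and hence $\Delta_j^2\to\Delta^2$. All implied constants below are independent of $\kappa$.

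In Eq.~\ref{C}, $b_n^2=|\omega_n|+O(1)$, $b_n$ is bounded away from zero, and the derivative of the bracket with respect to $b_n$ is $O(b_n^{-2})$. Replacing $b_n$ by $\sqrt{|\omega_n|}$ therefore costs $O(1)$ and gives $q/8\pi$. Also $A_j-C_j=O(1)$, by Eq.~\ref{AC} and Cauchy-Schwarz. Thus
\begin{equation}
A_j,\ C_j=q/8\pi+O(1).\label{Sq}
\end{equation}
It follows that $q_1=2\kappa+O(1)$ and that $n(q)=2$ for $0<q<2\kappa-O(1)$. Moreover $J>J_c$, since $J_c$ is bounded.

Every growing mode or neutral pair satisfies
\begin{equation}
q^2+|z|\asymp\kappa^2.\label{scale}
\end{equation}
The upper bound follows from $q\leq q_1$ and Eqs.~\ref{power} and \ref{bounded}. For the lower bound put $R=R_0(1+q^2+|z|)$, and split the integral in $e=M_j\phi_j$ at $|\omega|=2R$. Eqs.~\ref{power}, \ref{low}, \ref{CS} and \ref{Sq} give
\[
1\leq\|S_j\|^{1/2}\cE_j^{1/2}+\|\nu_j([-2R,2R])\|^{1/2}\cE_j^{1/2}+O(R^{-1/2})|z||\phi_j|\lesssim R^{1/4}\cE_j^{1/2}.
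\]
Since $\cE_j\lesssim1/\kappa$ by Eq.~\ref{e2} or Eq.~\ref{Fatou}, we get $R\gtrsim\kappa^2$.

It suffices to argue along subsequences. By symmetry take $\re z\geq0$, and assume $q/2\kappa\to s$ and $z/\kappa^2\to\zeta$. By Eq.~\ref{scale}, $(s,\zeta)\neq(0,0)$. Define $r_1=\sqrt{s^2-\zeta}$ and $r_2=\sqrt{s^2+\zeta}$.

Let $W=E+E'=k^2+q^2/4+O(1)$. In the original basis, $M_j$ has diagonal entries $K_j(z)$, $K_j(-z)$ and off-diagonal entry $P_j$, where
\begin{align*}
K_j(z)&=\frac{A_j+C_j}2-z\ik\Big[\frac{u^2u'^2}{W(W-z)}-\frac{v^2v'^2}{W(W+z)}\Big],\\
P_j&=\ik uu'vv'\Big[\frac1{W-z}+\frac1{W+z}\Big]=\Delta_j^2\ik\frac1{E(W^2-z^2)}.
\end{align*}
Collect the first and second components of the $\Phi_j$ into channel vectors $\Phi_1$ and $\Phi_2$. With $\mathcal K=\operatorname{diag}K_j-(\kappa/4\pi)ww^T$ and $\mathcal P=\operatorname{diag}P_j$, Eq.~\ref{mode} reads
\begin{equation}
\mathcal K(z)\Phi_1+\mathcal P\Phi_2=0,\qquad\mathcal K(-z)\Phi_2+\mathcal P\Phi_1=0.\label{two}
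\end{equation}
In each channel we also need
\[
\alpha_{1,2}=\ik\frac{u^2u'^2}{|W\mp z|^2},\qquad\beta_{1,2}=\ik\frac{v^2v'^2}{|W\pm z|^2}.
\]

If $\zeta\notin[s^2,\infty)$, then $|W\pm z|\gtrsim\kappa^2+k^2$. Also $E\asymp1+|{\bf k}+{\bf q}/2|^2$ and $\ik v^2=O(1)$. Rescaling ${\bf k}$ by $\kappa$ and using dominated convergence gives, with ${\bf s}=s\hat{\bf q}$,
\begin{equation}
\frac{K_j(\pm z)}\kappa\to\frac{r_{1,2}}{4\pi},\quad\kappa\alpha_{1,2}\to\frac1{8\pi\re r_{1,2}},\quad\beta_{1,2}\lesssim\kappa^{-4},\quad
\kappa^3P_j\to\ik\frac{2\Delta^2}{|{\bf k}+{\bf s}|^2[(k^2+s^2)^2-\zeta^2]}.\label{vac}
\end{equation}
At $s=1$, $\zeta=0$ the last integral equals $\Delta^2/8\pi$. The statements for $\alpha_2$ and $\beta_1$ involve only $W+z$, and they hold for every $\zeta$.

\textit{Proof of (a).} In the stated range $n(q)=2$, so we only need to exclude a neutral pair. At $q=0$ it would have $|\omega|=O(1)$, contrary to Eq.~\ref{scale}. For $q>0$ it would have $0\leq\zeta\leq s^2$, and thus $0<s<1/\sqrt2$.

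The Hessian of $W$ is $2+o(1)$ for $k\leq q/4$, $W$ is even in ${\bf k}$, and $W=k^2+q^2/4+O(1)$ elsewhere. Hence $W-\omega\geq W-\min W\gtrsim k^2$. Dominated convergence then gives $M_j(\omega)/\kappa\to\operatorname{diag}(r_1,r_2)/4\pi$, even at the threshold. Since $S_j\gtrsim\kappa$, Eq.~\ref{Fatou} shows that $\kappa\phi_j$ is bounded. Passing to the limit in $e=M_j\phi_j$ and Eq.~\ref{e1} yields $e=\operatorname{diag}(r_1,r_2)e$. This is impossible, because $r_1\leq r_2\leq\sqrt2s<1$.

\textit{Upper Bound in (b).} Let $\gamma=\im z>0$. Multiply the two equations in Eq.~\ref{two} by $\Phi_1^\dag$ and $\Phi_2^\dag$ and take imaginary parts. This gives
\begin{equation}
\gamma\sum_j(\alpha_a-\beta_a)_j|\Phi_{aj}|^2\leq\sum_j|P_j||\Phi_{1j}||\Phi_{2j}|,\qquad a=1,2.\label{im}
\end{equation}
If $\alpha_a>\beta_a$, adding these inequalities gives
\begin{equation}
\gamma\leq\max_j\frac{|P_j|}{\sqrt{(\alpha_1-\beta_1)_j(\alpha_2-\beta_2)_j}}.\label{key}
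\end{equation}
Assume $\gamma\gtrsim\kappa^{-2}$. We show that then $s=1$, $\zeta=0$ and $\gamma\kappa^2\leq\Delta^2+o(1)$.

If $\zeta\notin[s^2,\infty)$, Eqs.~\ref{vac} and \ref{im} give $|\Phi_1|\asymp|\Phi_2|$. Dividing Eq.~\ref{two} by $\kappa$, both $r_1-ww^T$ and $r_2-ww^T$ must be singular in the limit. Since $\re r_a>0$, this forces $r_1=r_2=1$, that is, $s=1$ and $\zeta=0$. Eq.~\ref{key} now gives the claimed bound.

It remains to exclude real $\zeta\geq s^2$, for which $\zeta>0$. For $\omega\asymp\kappa^2$ we have
\begin{equation}
g_0(\omega)=\ik\delta(W-\omega)\lesssim\kappa,\qquad g_1(\omega)=\ik v^2v'^2\delta(W-\omega)\lesssim\kappa^{-5}.\label{dos}
\end{equation}
For $s=0$ this holds because $E,E'\asymp\kappa^2$ and $\partial W/\partial k\asymp\kappa$ on the shell. For $s>0$ use the measure $d\xi d\xi'/(4\pi^2q)$, and by symmetry take $E'\geq\omega/2$. Then $\partial W/\partial\xi'\geq1/2$ and $v'^2\lesssim\kappa^{-4}$. The range of $\xi$ has length $O(\kappa^2)$ and $\int v^2d\xi=O(1)$, which proves Eq.~\ref{dos}. It follows that $\beta_2\lesssim\kappa^{-5}/\gamma+\kappa^{-4}\ll\alpha_2\asymp1/\kappa$. Also $\alpha_1\gtrsim1/\kappa\gg\beta_1$. So Eq.~\ref{key} gives
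\[
\gamma\lesssim\max_j|P_j|\sqrt{\kappa/\alpha_{1j}} .
\]

If $\zeta>s^2$, a fixed fraction of the shell $W=\re z$ has $E,E'\asymp\kappa^2$ and $\partial W/\partial k\asymp\kappa$. Hence $\alpha_1\gtrsim\kappa/\gamma$. Near the shell, the spectral density of $P_j$ is at most $\sqrt{g_0g_1}\lesssim\kappa^{-2}$, and the remaining region contributes $O(\kappa^{-3})$. So $|P_j|\lesssim\kappa^{-2}\ln\kappa$. Then $\gamma\lesssim\kappa^{-4}\ln^2\kappa$, a contradiction.

If $\zeta=s^2$, Fatou's lemma gives $\kappa\alpha_1\to\infty$. Split $P_j$ at $k=h\kappa$, with a fixed $h<s/2$. Inside, $v^2v'^2\lesssim\kappa^{-8}$, and Cauchy-Schwarz bounds the contribution by $O(\alpha_1^{1/2}h^{3/2}\kappa^{-5/2})$. Outside, the contribution is $O(h^{-2}\kappa^{-3})$. Thus $\gamma\kappa^2\lesssim h^{3/2}+h^{-2}(\kappa\min_j\alpha_{1j})^{-1/2}$. Letting $\kappa\to\infty$ and then $h\to0$ again gives a contradiction.

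\textit{Lower Bound in (b).} By Eq.~\ref{Sq}, the smaller eigenvalue of $\mathcal K(0)$ is $(q-2\kappa)/8\pi+O(1)$. Choose $q=2\kappa+O(1)$ such that it vanishes. The other eigenvalue is then $\kappa/4\pi+O(1)$. For $z=i\gamma$ with $\gamma=O(\kappa^{-2})$,
\[
K_j(\pm i\gamma)-K_j(0)=\mp\frac{i\gamma}{8\pi\kappa}[1+o(1)],\qquad P_j=\frac{\Delta^2}{8\pi\kappa^3}[1+o(1)].
\]
Eliminating the eigenvector with the large eigenvalue changes the remaining $2\times2$ block by $O(\kappa^{-7})$. The determinant of Eq.~\ref{two} is therefore
\[
(32\pi^2)^{-2}\big[\gamma^2-\Delta^4\kappa^{-4}+o(\kappa^{-4})\big].
\]
It is real by the symmetry $z\to-z^*$, and it changes sign at $\gamma=\Delta^2\kappa^{-2}[1+o(1)]$. This completes the proof of (b).

\textit{Proof of (c).} By (a) there are two growing modes at $q=0$. By Eq.~\ref{scale} and the proof of (b), $\zeta$ is real and positive. The integrals are now radial. After rescaling, their numerators and $2E/\kappa^2$ converge together with their derivatives near the simple pole $2E=z$. The limits of $K_j$ and $P_j$ in Eq.~\ref{vac} therefore hold at $\zeta+i0$:
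\[
\frac{K_j(z)}\kappa\to-\frac{i\sqrt\zeta}{4\pi},\qquad\frac{K_j(-z)}\kappa\to\frac{\sqrt\zeta}{4\pi},\qquad\kappa^3P_j\to\frac{(i-1)\Delta^2}{4\pi\zeta^{3/2}}.
\]
The limit of $\mathcal K(z)/\kappa$ is invertible, so Eq.~\ref{two} gives $|\Phi_1|\lesssim\kappa^{-4}|\Phi_2|$. Its second equation then forces $\zeta=1$ and, up to a phase, $\Phi_2-w\to0$ when $|\Phi_2|=1$. Returning to the first equation,
\[
\Phi_1=\frac{i-1}{1+i}\frac{\Delta^2}{\kappa^4}[\Phi_2+o(1)]=\frac{i\Delta^2}{\kappa^4}[\Phi_2+o(1)].
\]
Finally, multiply Eq.~\ref{mode} by $\Phi_j^\dag$, sum over $j$ and take the imaginary part. This gives the exact identity
\[
\sum_j\ik\frac{|u^2\Phi_{1j}-v^2\Phi_{2j}|^2}{|2E-z|^2}=\sum_j\ik\frac{|u^2\Phi_{2j}-v^2\Phi_{1j}|^2}{|2E+z|^2}.
\]
The right side is $[1+o(1)]/8\pi\kappa$. On the left, the region away from the shell $2E=\re z$ contributes $O(\kappa^{-4})$. On the shell, $v^2\simeq\Delta^2/\kappa^4$, so the summed numerator is $|i-1|^2\Delta^4\kappa^{-8}[1+o(1)]$. The Lorentzian integrates to $[1+o(1)]\kappa/4\pi\gamma$. Hence
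\[
\frac{2\Delta^4}{\kappa^8}\,\frac{\kappa}{4\pi\gamma}=\frac{1+o(1)}{8\pi\kappa},
\]
which gives $\gamma=4\Delta^4\kappa^{-6}[1+o(1)]$. The second mode is $-z^*$. This proves Eq.~\ref{gL}.

\end{document}
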